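\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}

\newcommand{\po}{\mathcal{P}}
\newcommand{\qo}{\mathcal{Q}}
\newcommand{\Mon}{\mathcal{M}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}

\begin{document}

\title{Splitting the monodromy group of a product of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gleason and Hubard showed that the monodromy group of a product of abstract polytopes is an extension of a symmetric group, and gave three families in which the extension splits. We prove that it splits, for all four products and for factors of any number and rank, under a mild condition on the monodromy groups of the factors. When the factors have rank at most three we give necessary and sufficient conditions for splitting. We also find the order of the monodromy group of any join of finite polytopes of rank at most three, and the group itself for joins of simplicial polytopes of any rank.
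\end{abstract}

\section{Introduction}

A pyramid is determined by its base, and so is a prism. It is nevertheless hard to read their monodromy groups off the base. This paper studies that problem for the four products of abstract polytopes in \cite{GH}: the join $\Join$, the cartesian product $\times$, the direct sum $\oplus$ and the topological product $\square$. Since $\po\oplus\qo=(\po^*\times\qo^*)^*$, every statement about $\times$ has a dual about $\oplus$, which we do not write out.

Throughout, $\po=\qo_1\odot\dots\odot\qo_r$ with $r\ge2$. The \emph{degree} of a polytope is its rank plus one if $\odot=\Join$, its rank if $\odot=\times$, and its rank minus one if $\odot=\square$. The factors have degrees $n_j\geq1$, and $\po$ has degree $n=\sum n_j$. Polytopes may be infinite.

By Theorem B of \cite{GH} there is an exact sequence
$$1\longrightarrow K\longrightarrow\Mon(\po)\longrightarrow S_n\longrightarrow1 .$$
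The same theorem shows that it splits for prisms over polygons, for topological products of polygons, and for prisms over $3$-polytopes whose vertex-figures are all $p$-gons with $9\nmid p$. The groups of prisms and pyramids over polygons had been computed in \cite{HPW} and \cite{BMMOW}; that of the pyramid over a $p$-gon splits exactly when $9\nmid p$. Later, pyramids over toroidal maps were treated by Pellicer and Williams \cite{PW} and by Cunningham, Pellicer and Williams \cite{CPW}. The latter paper also shows that replacing a factor by its smallest reflexible cover does not change the monodromy group of a product. Cunningham, Mixer and Williams \cite{CMW} proved that the monodromy group of the prism over any $3$-polytope is a string C-group. We know of no earlier splitting theorem for factors of arbitrary rank, nor of a criterion for the pyramid or the prism over an arbitrary $3$-polytope.

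We name the generators of the monodromy group of a polytope of degree $k$, in their usual order,
\begin{equation}\label{gens}
s_1,\dots,s_{k-1}\ \ (\Join),\qquad s_0,\dots,s_{k-1}\ \ (\times),\qquad s_0,\dots,s_k\ \ (\square).
\end{equation}
Put $\pi(s_i)=(i,i+1)\in S_k$ for $0<i<k$, and $\pi(s_0)=\pi(s_k)=1$. The \emph{mix} of several groups with generators so named is the subgroup of their direct product generated by the elements $(s_i,\dots,s_i)$. Let $G_k$ be the mix of $S_k$ with the monodromy groups of all the factors of degree $k$, and let $N_k$ be the kernel of $\pi:G_k\to S_k$. A group with a given surjection onto $S_k$ \emph{splits} if some subgroup maps isomorphically onto $S_k$. We call it \emph{tame} if some normal subgroup maps isomorphically onto $A_k$.

The results for arbitrary rank are collected in the following theorem.

\begin{teoA}
Let $\po$ be any product of polytopes.
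\begin{enumerate}
\item[a)] If $G_k$ is tame for every $k\ge3$, then $\Mon(\po)\cong K\rtimes S_n$. The same holds if instead the subgroup $\langle s_1,\dots,s_{k-1}\rangle$ of $G_k$ is tame for every $k\ge3$.
\item[b)] For $k\geq3$, the group $G_k$ is tame in each of the following cases:
\begin{itemize}
\item $k\ge5$, and there is no factor $\qo_j$ of degree $k$ for which $s_i\mapsto\pi(s_i)$ defines a homomorphism $\Mon(\qo_j)\to S_k$;
\item some $s_is_{i+1}$ with $1\le i\le k-2$ has finite order prime to $3$ on every factor of degree $k$;
\item $\odot\neq\Join$, and $s_0s_1$ has finite odd order on every factor of degree $k$.
\end{itemize}
\item[c)] If $\Mon(\po)$ splits, then every $G_k$ splits. The converse is false in general. It is true for joins of simplicial polytopes and for joins of simple polytopes, and for these $K\cong\prod_kN_k^{\binom nk}$.
\end{enumerate}
\end{teoA}

Part a) contains the three families of \cite{GH}. Two of them have no factor of degree greater than $2$. In the third, $\langle s_1,s_2\rangle$ is dihedral of order $2\,\mathrm{lcm}(3,p)$, which is tame when $9\nmid p$.

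For factors of rank at most three we settle the splitting problem. The answer uses a \emph{local group} $G$, built from the factors in Section~\ref{sec:flags}. It is an extension of $S_4$ for the join and of $S_3$ for the cartesian product, however large $n$ is, and it equals $G_4$ or $G_3$ if all the factors have rank $3$. Its kernel is denoted by $N$, and $B\le N$ is its Brunnian subgroup, defined in Section~\ref{sec:brun}.

\begin{teoB}
Suppose that every factor of $\po$ has rank at most $3$.
\begin{enumerate}
\item[a)] If $\odot=\square$, or if $\odot=\times$ and no factor has rank $3$, then $\Mon(\po)$ splits.
\item[b)] Let $\odot=\Join$ and $n\ge5$. Then $\Mon(\po)$ splits if and only if $N/B$ has finite exponent $m$ prime to $3$, and the mix of $G$ with the monodromy group of the pyramid over a $3m$-gon splits. For odd $m$ the last condition may be replaced by the splitting of $G$. If the factors are finite, then
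$$|\Mon(\po)|=\frac{n!}{\nu}\,|B|^{\binom n4}\,a^{\binom n3}\,b^{\binom{n-1}3},$$
where the integers $a$, $b$ and $\nu\in\{1,2\}$ of Section~\ref{sec:join} depend only on $G$.
\item[c)] Let $\odot=\times$, with some factor of rank $3$, and let $G^0$ be the normal closure of $s_1,s_2$ in $G$. If $n\ge5$, then $\Mon(\po)$ splits if and only if $G^0$ splits. If $n=4$, so that $\po$ is a prism, then $\Mon(\po)$ splits if and only if either $G^0$ splits, or $G$ splits and $|N:B|$ is finite and not divisible by $32$.
\end{enumerate}
\end{teoB}

Joins with $n\le4$ have simplicial factors and are covered by Theorem A c).

The idea behind both theorems is to read a word in the $s_i$ as a planar braid on $n$ strands. It acts on each factor through the braid that remains when the strands of the other factors are deleted.

\section{The flags of a product}\label{sec:flags}

We refer to \cite{ARP} for abstract polytopes and to \cite{GH} for their products. Groups act on the right, and $[k]=\{1,\dots,k\}$.

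Let $W_k$ be the group with generators (\ref{gens}) and relations $s_i^2=1$, and $s_is_j=s_js_i$ for $|i-j|\ge2$. Put $W_0=1$. The group $W_k$ acts on the flags of any polytope of degree $k$, inducing its monodromy group. It also acts on $[k]$ through $\pi$, with kernel $P_k$.

We identify each $I\subseteq[n]$ with $[|I|]$ by the increasing bijection. For $\sigma\in S_n$, the map $\sigma:I\to I\sigma$ then becomes a permutation $\sigma_I\in S_{|I|}$. Define the \emph{deletion maps} $d_I:W_n\to W_{|I|}$ by
\begin{equation}\label{del}
d_I(s_i)=\begin{cases}s_{|I\cap[i]|}&\text{if } i,i+1\in I\cup\{0,n+1\},\\1&\text{otherwise,}\end{cases}
\qquad d_I(vw)=d_I(v)\,d_{Iv}(w).
\end{equation}
These respect the relations. Indeed, $d_I(s_i)=d_{Is_i}(s_i)$. If $|i-j|\ge2$, then $d_{Is_i}(s_j)=d_I(s_j)$, and when $d_I(s_i)$ and $d_I(s_j)$ are both non-trivial their indices differ by at least $2$. Checking on generators gives
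\begin{equation}\label{trans}
\pi(d_Iw)=\pi(w)_I,\qquad d_J(d_Iw)=d_Jw\quad\text{for }J\subseteq I .
\end{equation}
Moreover $d_I$ is a homomorphism on the stabilizer of $I$, and
\begin{equation}\label{conj}
d_I(gwg^{-1})=d_I(g)\,d_{Ig}(w)\,d_I(g)^{-1}\qquad(g\in W_n,\ w\in P_n).
\end{equation}

A flag of $\po$ rises in $n$ steps, each of which raises the face of one factor. (We do not count the step from the minimum face for $\times$ and $\square$, nor the step to the maximum face for $\square$.) As in \cite[Section 6]{GH}, a flag is thus a family $(\Psi_j,I_j)_{j\le r}$, where $\Psi_j$ is a flag of $\qo_j$, $|I_j|=n_j$, and the $I_j$ partition $[n]$.

For $0<i<n$, the generator $s_i$ changes the face between steps $i$ and $i+1$. If these steps belong to different factors, it interchanges them. If they are steps $l$ and $l+1$ of the same factor, it applies $s_l$ to that factor. The generator $s_0$ changes the vertex of the factor that takes the first step, and $s_n$ changes the facet of the factor that takes the last. Hence
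$$(\Psi_j,I_j)_j\,w=\big(\Psi_j\,d_{I_j}(w),\,I_jw\big)_j .$$
This is a compressed form of the wreath product action in \cite[Section 8]{GH}. As $r\geq 2$, the group $S_n$ acts faithfully on the ordered partitions. Writing $G_k=W_k/R_k$, we have established the following lemma.

\begin{lemma}\label{kernel}
An element $w\in W_n$ fixes every flag of $\po$ if and only if $w\in P_n$ and $d_I(w)\in R_{|I|}$ for every non-empty $I\subseteq[n]$.
\end{lemma}

Given any quotient $H=W_k/R$ with $R\le P_k$, and $l\ge k$, put
$$R[l]=\{w\in P_l\mid d_I(w)\in R\text{ whenever }|I|=k\},\qquad H[l]=W_l/R[l].$$
By (\ref{trans}), $(H[l])[n]=H[n]$ for $k\le l\le n$. If all the factors have degree at most $l\le n$, Lemma~\ref{kernel} says that
$$\Mon(\po)=G[n],\qquad\text{where } G=W_l\Big/\bigcap_{k\le l}R_k[l].$$
The \emph{local group} of Theorem B is this $G$, with $l=4$ for $\Join$ and $l=3$ for $\times$.

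\section{Brunnian words}\label{sec:brun}

An element $w\in P_k$ is \emph{Brunnian} if $d_J(w)=1$ for all $J\subsetneq[k]$. By (\ref{conj}) these elements form a normal subgroup $\Br_k$ of $W_k$. Its image in a quotient of $W_k$ is the \emph{Brunnian subgroup} of that quotient.

For the join, $W_k$ is the twin group studied by Khovanov \cite{Kh}. Its deletion maps and Brunnian elements were investigated by Bardakov, Kumar and Singh \cite{BKS}. The level-by-level correction in the next two lemmas is the one in \cite[Section 4.1]{BKS}, which in turn comes from the theory of Artin braids.

Define a homomorphism $\iota:W_k\to W_{k+1}$ by $s_i\mapsto s_i$ for $i<k$ and, for the topological product, $s_k\mapsto s_ks_{k+1}s_k$. We also write $\iota$ for its iterates, the target being clear from the context. A check on generators gives
$$d_I(\iota w)=\iota\,d_{I\cap[k]}(w)\qquad(w\in W_k).$$
Let $J\subseteq[n]$ have $j$ elements. Sliding them to the left, without letting two of them cross, gives $g\in W_n$ with $Jg=[j]$ and $d_J(g)=1$. For $\beta\in\Br_j$ put $\beta_J=g\,\iota(\beta)\,g^{-1}\in P_n$. By (\ref{conj}),
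\begin{equation}\label{plant}
d_J(\beta_J)=\beta,\qquad d_I(\beta_J)=\begin{cases}\text{a conjugate of }\iota(\beta)&\text{if }J\subseteq I,\\ 1&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{fill}
Let $\sigma\in S_n$ and $l\le n$. For all $J\subseteq[n]$ with $|J|\le l$, let $y_J\in W_{|J|}$ be given, with $\pi(y_J)=\sigma_J$ and $d_J(y_I)=y_J$ for $J\subseteq I$. Then there is $w\in W_n$ with $\pi(w)=\sigma$ and $d_J(w)=y_J$ for all these $J$. Moreover, $P_n$ is generated by the elements $\beta_J$ with $J\neq\emptyset$.
\end{lemma}

\begin{proof}
Start with any $w$ over $\sigma$, and suppose that $d_J(w)=y_J$ for $|J|<j$. For $|J|=j$ the element $\beta=y_J\,d_J(w)^{-1}$ is Brunnian. Replacing $w$ by $\beta_Jw$ corrects $d_J(w)$ and changes no other $d_I(w)$ with $|I|\le j$. The first claim follows by induction. For the second, take $y\in P_n$, $y_J=d_J(y)$ and $l=n$, and start with $w=1$.
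\end{proof}

\begin{lemma}\label{strip}
Let $\varphi$ be a homomorphism defined on $W_k$, and let $y\in P_k$ satisfy $\varphi(\iota\,d_Jy)=1$ for all $J\subsetneq[k]$. Then $\varphi(y)\in\varphi(\Br_k)$.
\end{lemma}

\begin{proof}
Let $j<k$, and suppose that $d_J(y)=1$ for $|J|<j$. For $|J|=j$ the element $\beta=d_J(y)$ is Brunnian and $\varphi(\iota\beta)=1$. By (\ref{plant}), replacing $y$ by $\beta_J^{-1}y$ preserves both the hypothesis and $\varphi(y)$. It makes $d_J(y)$ trivial and changes no other $d_I(y)$ with $|I|\le j$. Continuing in this way we reach a Brunnian element.
\end{proof}

Let $H=W_k/R$ with $R\le P_k$, let $B$ be its Brunnian subgroup, and put $\overline H=H/B$. The map $w\mapsto((d_Iw)_{|I|=k},\pi(w))$ embeds $H[n]$ in the wreath product $H\wr S_n$, taken over the $k$-subsets of $[n]$. By (\ref{plant}) the image contains $B^{\binom nk}$. Thus $H[n]$ is the full preimage of $\overline H[n]\le\overline H\wr S_n$, and
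\begin{equation}\label{layer}
1\longrightarrow B^{\binom nk}\longrightarrow H[n]\longrightarrow\overline H[n]\longrightarrow1
\end{equation}
is exact.

A \emph{section} is a homomorphism that is a right inverse of $\pi$. A section of $H[n]$ has the form $f(\sigma)=((f_I(\sigma))_I,\sigma)$, with $f_I(\sigma\tau)=f_I(\sigma)f_{I\sigma}(\tau)$. Its \emph{restriction} is the homomorphism $\alpha=f_{[k]}:S_k\times S_{n-k}\to H$. On $S_k$ this is a section of $H$, so \emph{if $H[n]$ splits, then $H$ splits}.

Choose $h_I\in S_n$ mapping $[k]$ increasingly onto $I$, and put $\xi_I=f_{[k]}(h_I)$, so that $\pi(\xi_I)=1$. Expanding $f_{[k]}(h_I\sigma)$ in two ways gives
\begin{equation}\label{shapiro}
f_I(\sigma)=\xi_I^{-1}\,\alpha(h_I\sigma h_{I\sigma}^{-1})\,\xi_{I\sigma}.
\end{equation}
This is the formula behind the non-abelian Shapiro lemma.

\begin{lemma}\label{lift}
If $\overline H[n]$ has a section whose restriction lifts to a homomorphism $S_k\times S_{n-k}\to H$, then $H[n]$ splits.
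\end{lemma}

\begin{proof}
Write the section in the form (\ref{shapiro}). Replace $\alpha$ by its lift and each $\xi_I$ by any preimage in $H$. The formula now defines a homomorphism $S_n\to H\wr S_n$ lifting the given section, and its image lies in $H[n]$ because $H[n]$ is a full preimage.
\end{proof}

\section{Products and split extensions}\label{sec:split}

In this section we prove Theorem A. Call a normal subgroup $X$ of $W_k$ \emph{ample} if $\pi(X)\supseteq A_k$. Then $W_k/R$ is tame if and only if $R=X\cap P_k$ for some ample $X$. We first show that an ample subgroup and the Brunnian words together leave very little of $W_k$.

\begin{lemma}\label{nilp}
If $k\ge3$ and $X$ is ample, then $W_k/X\Br_k$ is finite of order prime to $3$. If $k\ne4$ it is a $2$-group.
\end{lemma}

\begin{proof}
Let $\varphi$ be the quotient map and $V=\pi^{-1}(A_k)$. Since $X$ is ample, $M:=\varphi(P_k)$ equals $\varphi(V)$, and so has index at most $2$.

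We claim that $M$ is nilpotent. Let $Z_j$ consist of the $w\in P_k$ with $d_J(w)=1$ for $|J|\le j$, so that $Z_0=P_k$ and $Z_{k-1}=\Br_k$. Fix $1\le j<k$. For a $j$-set $J$, let $U_J$ consist of the $w\in Z_{j-1}$ with $d_I(w)=1$ for all $j$-sets $I\ne J$. By (\ref{plant}) the $U_J$ generate $Z_{j-1}$. They are conjugate under $X$, because $A_k$ is transitive on $j$-sets. Hence $\varphi(U_J)=\varphi(Z_{j-1})$ for each $J$.

Now $[P_k\cap\ker d_J,\,U_J]\le Z_j$. The groups $P_k\cap\ker d_J$ with $|J|=j$ generate $P_k$, since for each generator $\beta_I$ some $j$-set fails to contain $I$. Therefore $[M,\varphi(Z_{j-1})]\le\varphi(Z_j)$, and the claim follows.

The group $V$ is generated by $s_1s_2$ and finitely many involutions: the $s_1s_i$ with $3\le i<k$, together with $s$ and $s_1ss_1$ for those $s\in\{s_0,s_k\}$ that are present. If $k\ge5$, then $s_1s_2=(s_1s_4)(s_4s_2)$, so $M/M'$ is a finite $2$-group.

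If $k=3$ or $4$, there are at most three homomorphisms $V\to C_3$, so they all factor through $A_k$. Only the trivial one vanishes on $X\cap V$. Thus the finitely generated abelian group $M/M'$ has no quotient $C_3$, and is finite of order prime to $3$. For $k=3$ the element $(s_1s_2)^3$ is Brunnian, so $s_1s_2$ is trivial in $M/M'$, which is then a $2$-group.

Finally, a nilpotent group with finite abelianization is finite, and the two orders have the same prime divisors.
\end{proof}

We can now construct a complement. The statement is purely about the groups $W_k$.

\begin{theorem}\label{main}
Let $X_k$ be an ample subgroup of $W_k$ for $3\le k\le n$, and let $X_1$ and $X_2$ be trivial. Then $W_n$ has a subgroup $C$ with $\pi(C)=S_n$ such that $d_I(w)\in X_{|I|}$ for all $w\in C\cap P_n$ and all non-empty $I\subseteq[n]$.
\end{theorem}

\begin{proof}
For $k=n,n-1,\dots,3$ define normal subgroups of $W_k$ by
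$$Y_k=X_k\cap\bigcap_{k<l\le n}\iota^{-1}(Y_l\Br_l),$$
and put $Y_2=1$. Each $Y_k$ with $k\geq3$ is ample. Indeed, if this is so for $l>k$, then by Lemma~\ref{nilp} the index $e=|X_k:Y_k|$ is finite and prime to $3$. The $e$-th power of an element of $X_k$ over a $3$-cycle is then an element of $Y_k$ over a $3$-cycle.

By induction on $k\ge2$ we construct elements $t_{k,i}\in W_k$, for $1\le i<k$, with $t_{k,1}=s_1$ and
\begin{enumerate}
\item[(i)] $\pi(t_{k,i})=(i,i+1)$;
\item[(ii)] $d_J(t_{k,i})=t_{|J|,|J\cap[i]|}$ if $i,i+1\in J$, and $d_J(t_{k,i})=1$ otherwise;
\item[(iii)] $t_{k,i}\in s_1Y_k$.
\end{enumerate}
There is nothing to do for $k=2$, so let $k\ge3$. By (i) and (ii) in lower degrees, the values that (ii) prescribes for $J\subsetneq[k]$ satisfy the hypotheses of Lemma~\ref{fill}. Hence there are $t_1,\dots,t_{k-1}\in W_k$ satisfying (i) and (ii), and we may take $t_1=s_1$.

Let $\varphi:W_k\to W_k/Y_k\Br_k$ be the quotient map and $\rho=\varphi(s_1)$. For $j<k$ we have $\iota(Y_j)\le\ker\varphi$, so (iii) gives $\varphi(\iota\,t_{j,l})=\rho$ for all $l$. Thus, for $J\subsetneq[k]$,
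\begin{equation}\label{sign}
\varphi(\iota\,d_Jw)=\begin{cases}\rho&\text{if $\pi(w)_J$ is odd,}\\1&\text{if $\pi(w)_J$ is even}\end{cases}
\end{equation}
holds when $w$ is one of the $t_i$. As $\rho^2=1$, the product rule in (\ref{del}) extends (\ref{sign}) to the group they generate.

In particular, Lemma~\ref{strip} applies to $(t_it_{i+1})^3\in P_k$ and gives $\varphi(t_it_{i+1})^3=1$. The image of $\varphi$ has order prime to $3$, so $\varphi(t_it_{i+1})=1$. Starting from $\varphi(t_1)=\rho$, we obtain $\varphi(t_i)=\rho$ for all $i$, that is, $t_i\in s_1Y_k\Br_k$. Multiplying each $t_i$ with $i>1$ by a suitable Brunnian element achieves (iii) and does not affect (i) or (ii). This completes the induction.

Let $C=\langle t_{n,1},\dots,t_{n,n-1}\rangle$. If $|I|=1$, then $d_I$ is trivial on $C$. If $|I|\ge2$, then (ii), (iii) and the product rule show that, modulo $Y_{|I|}$, the element $d_I(w)$ is $s_1$ or $1$ according as $\pi(w)_I$ is odd or even, for every $w\in C$. For $w\in C\cap P_n$ it therefore lies in $Y_{|I|}\le X_{|I|}$.
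\end{proof}

We next turn to the kernel. Let $B_k$ be the Brunnian subgroup of $G_k$.

\begin{prop}\label{full}
The group $K$ embeds in $\prod_kN_k^{\binom nk}$, with index dividing $\prod_k|N_k:B_k|^{\binom nk}$ when this is finite. If $N_k=B_k$ for all $k$, then $\Mon(\po)$ splits if and only if every $G_k$ does.
\end{prop}

\begin{proof}
The embedding is given by Lemma~\ref{kernel}. By (\ref{plant}), the elements of $K$ with trivial coordinates in all degrees less than $k$ project onto a subgroup of $N_k^{\binom nk}$ containing $B_k^{\binom nk}$. The index of $K$ is the product of the indices of these projections.

If $\Mon(\po)$ splits, then so does its quotient $G_k[n]$, and hence $G_k$; this needs no hypothesis. Conversely, sections $f_k$ of the $G_k$ give a homomorphism $\sigma\mapsto((f_{|I|}(\sigma_I))_I,\sigma)$. Each of its values differs from an element of $\Mon(\po)$ by an element of $\prod_kN_k^{\binom nk}=K$, and so lies in $\Mon(\po)$.
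\end{proof}

If $G_k$ is tame, with $R_k=X\cap P_k$, then $N_k/B_k$ embeds in $W_k/X\Br_k$. So $|N_k:B_k|$ is then a power of $2$ for $k=3$ and for $k\ge5$, even if the factors are infinite.

\begin{proof}[Proof of Theorem A]
For a), choose ample $X_k$ with $X_k\cap P_k=R_k$ for $k\geq3$. By Lemma~\ref{kernel}, the group $C$ of Theorem~\ref{main} maps onto a complement of $K$. For the second assertion, note that the groups $W_k$ of the join map naturally to those of the other products, compatibly with $\pi$ and the $d_I$. Apply the same argument to the preimages of the $R_k$.

For b), it is enough that the kernel $X$ of the action of $W_k$ on the flags of all the factors of degree $k$ be ample. In the first case, the kernel for each single factor has non-trivial normal image in $S_k$, and so is ample. The intersection of two ample subgroups contains their commutator subgroup, which is ample because $A_k$ is perfect. In the other two cases $\pi(X)$ contains a $3$-cycle or a transposition, respectively.

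The first assertion of c) was shown in the proof of Proposition~\ref{full}, and Remark~\ref{example} below disproves its converse. Consider a join of simplicial polytopes. For $j<k$ the group $\iota(P_j)$ lies in $\langle s_1,\dots,s_{k-2}\rangle\cap P_k$. It therefore fixes every flag of a polytope of degree $k$ whose facets are simplices. Lemma~\ref{strip}, applied to $W_k\to G_k$, gives $N_k=B_k$, and Proposition~\ref{full} applies. The simple case is dual.
\end{proof}

For example, take $t\geq1$ successive pyramids over the $d$-cube, $d\ge2$. On the cube $s_1s_2$ has order $4$, and $N_{d+1}$ is the rotation group of the cube. So the monodromy group is $N_{d+1}^{\binom{d+1+t}{t}}\rtimes S_{d+1+t}$.

\section{Products of polytopes of rank at most three}

Part a) of Theorem B follows from Theorem A a), since in those cases no factor has degree greater than $2$. For the other two parts write the local group as $G=W_l/R$, and put $\overline G=G/B$. We shall use the following theorem of Gasch\"utz \cite{Ga}. Let $A$ be an abelian normal subgroup of a finite group $E$, and let $A\le U\le E$ with $|E:U|$ prime to $|A|$. If $A$ has a complement in $U$, then it has one in $E$.

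\subsection{On the monodromy group of joins}\label{sec:join}

Here $l=4$ and $n\ge5$. The group $P_2$ is trivial, and $P_3$ is infinite cyclic, generated by $u=(s_1s_2)^3$. Conjugation by $g\in W_3$ inverts $u$ exactly when $\pi(g)$ is odd.

Let $\Lambda_k$ be the group of alternating integer functions on ordered triples of distinct elements of $[k]$. Define $\lambda:P_k\to\Lambda_k$ by
$$d_{\{h,i,j\}}(w)=u^{\lambda(w)_{hij}}\qquad(h<i<j).$$
This homomorphism is onto by Lemma~\ref{fill}. By (\ref{conj}) it turns conjugation into permutation of the indices. For $x\in\Lambda_k$ put
$$x[h,i,j,p]=(x_{ijp},\,-x_{hjp},\,x_{hip},\,-x_{hij})\in\Z^4,$$
and let $\delta x(h,i,j,p)$ be the sum of these four numbers, so that $\delta$ is the simplicial coboundary. The map $x\mapsto x[1,2,3,4]$ identifies $P_4/\Br_4=\Lambda_4$ with $\Z^4$ (this isomorphism appears in \cite{BKS}). The group $S_4$ acts on $\Z^4$ by permuting the coordinates and multiplying by the sign.

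Let $L=\lambda(R)$. It is invariant under permutations of the coordinates, and $N/B=\Z^4/L$. By (\ref{layer}),
\begin{equation}\label{joinK}
K/B^{\binom n4}\cong\Lambda_n/L_n,\quad\text{where } L_n=\{x\in\Lambda_n\mid\text{every }x[h,i,j,p]\text{ lies in }L\}.
\end{equation}
Define $a,m\ge0$ by
$$\{y_1-y_2\mid y\in L\}=a\Z,\qquad L\cap\Z e_1=m\Z e_1 .$$
Then $a$ divides $m$, and $m$ is the exponent of $N/B$, or $0$ if that group is infinite. Subtracting from $y\in L$ the vector with two of its coordinates interchanged shows that $L$ contains every $a(e_i-e_j)$. Hence
\begin{equation}\label{sum}
y\in a\Z^4\text{ lies in $L$ if and only if $m$ divides }y_1+y_2+y_3+y_4 .
\end{equation}
If $x\in L_n$, then $x_{hij}\equiv-x_{hip}\pmod a$ for all distinct indices. There are at least three choices for the last index, so $2x\equiv0\pmod a$. It follows that all the values of $x$ are congruent modulo $a$.

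When $m>0$, put $b=m/a$. Let $\nu=2$ if $a$ is even and $\frac a2(1,-1,1,-1)\in L$, and let $\nu=1$ otherwise. Together with (\ref{joinK}), the next proposition gives the order in Theorem B b).

\begin{prop}
If $m>0$, then $|\Lambda_n:L_n|=a^{\binom n3}b^{\binom{n-1}3}/\nu$.
\end{prop}

\begin{proof}
By (\ref{sum}), $ax'\in L_n$ if and only if $\delta x'\equiv0\pmod b$. Since $\delta\delta=0$, the function $\delta x'$ is determined by its values on the $\binom{n-1}3$ quadruples containing $n$, and these values are arbitrary. So $L_n\cap a\Lambda_n$ has index $a^{\binom n3}b^{\binom{n-1}3}$ in $\Lambda_n$.

Any other $x\in L_n$ has the form $\frac a2o+ax'$, where $a$ is even and $o$ takes the value $1$ on increasing triples. On every increasing quadruple $o$ gives the vector $(1,-1,1,-1)$. Subtracting the vectors of $x$ on two such quadruples and using (\ref{sum}), we see that $\delta x'$ is constant modulo $b$ on increasing quadruples. The five-term identity $\delta\delta x'=0$ makes this constant zero. Hence such an $x$ exists if and only if $\frac a2o\in L_n$, that is, $\nu=2$.
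\end{proof}

The splitting criterion rests on the following fact about four-dimensional lattices.

\begin{lemma}\label{dihedral}
Let $\Gamma\le W_4/\Br_4$ satisfy $\pi(\Gamma)=S_4$ and $\Gamma\cap\Z^4=L$. If a $4$-cycle lifts to an element of order $4$ in $\Gamma$, then a Sylow $2$-subgroup of $S_4$ lifts isomorphically to $\Gamma$.
\end{lemma}

\begin{proof}
By conjugacy, every $4$-cycle has a lift of order $4$, and $(12)(34)$ lifts to an involution $d$. Let $t$ be a lift of $(13)$. Then $t^2\in L$ is fixed by $(13)$, so $t^2=j(e_1-e_3)$ for some $j$. The vector $y=j(e_1-e_2)$ lies in $L$ and $y+y^t=t^2$. Multiplying $t$ by $-y$, we may assume that $t^2=1$.

As $td$ lies over a $4$-cycle, there is $v\in L$ with $(tvd)^4=1$. Write $v=v'+v''$, where $v''=(v_1-v_3)(e_1-e_2)\in L$. The first and third coordinates of $v'$ agree, so $t$ negates $v'$, while $d$ negates $v''$. Thus $tv'$ and $v''d$ are involutions whose product has order $4$, and they generate the required subgroup.
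\end{proof}

Put $\widehat R=R\cap\lambda^{-1}(m\Z^4)$ and $\widehat G=W_4/\widehat R$. For $m>0$, Lemma~\ref{kernel} shows that $W_4/\lambda^{-1}(m\Z^4)$ is the monodromy group of the pyramid over a $3m$-gon. So $\widehat G$ is the mix in Theorem B b).

\begin{theorem}\label{join}
For $n\ge5$, the group $G[n]$ splits if and only if $3\nmid m$ and $\widehat G$ splits. If $m$ is prime to $6$, then $\widehat G$ splits if and only if $G$ does.
\end{theorem}

\begin{proof}
Suppose that $3\nmid m$ and that $\widehat G$ has a section $f$. Let $H=W_3/\langle u^m\rangle$. As $\lambda(\widehat R)=m\Z^4$, the quotient of $\widehat G$ by its Brunnian subgroup is $H[4]$. So $f$ induces a section $\bar f$ of $H[4]$, with restriction $\alpha:S_3\to H$.

Since $\lambda$ is onto, $f^{(k)}(\sigma)=((\alpha(\sigma_I))_{|I|=3},\sigma)$ is a section of $H[k]$ for each $k\geq4$. For the same reason $(\xi_I)_I$ lies in $H[4]$, so (\ref{shapiro}) shows that $f^{(4)}$ is conjugate to $\bar f$. Hence $f^{(4)}$ lifts to $\widehat G$. Regarded as a section of $(H[4])[n]$, the map $f^{(n)}$ has as its restriction the projection onto $S_4$ followed by $f^{(4)}$. By Lemma~\ref{lift}, $\widehat G[n]$ splits, and so does its quotient $G[n]$.

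Conversely, suppose that $G[n]$ splits. Then $G[5]$ has a section. Let $\Gamma_5\le W_5$ be the preimage of its image, and let $\Gamma_4\le W_4$ be the preimage of the image of its restriction. The image $\Gamma$ of $\Gamma_4$ in $W_4/\Br_4$ maps onto $S_4$ with kernel $L$.

Take $g\in\Gamma_5$ over $(123)$. The element $x=\lambda(g^3)\in L_5$ is invariant under $(123)$. We have $d_{[3]}(g)=(s_1s_2)^e$ with $3\nmid e$, so $x_{123}=e$ and $\delta x(1,2,3,4)=3x_{124}-e$. Since $2x\in a\Lambda_5$, (\ref{sum}) shows that $m$ divides $2(3x_{124}-e)$. Hence $3\nmid m$, and in particular $m>0$.

Now take $g\in\Gamma_5$ over $\gamma=(1234)$. The element $x=\lambda(g^4)\in L_5$ is invariant under $\gamma$, so
$$x_{123}=x_{234}=x_{341}=x_{412}=:\kappa,\qquad x_{125}=x_{235}=:h,\qquad x_{135}=x_{315}=0 .$$
The image $\bar g\in\Gamma$ of $d_{[4]}(g)$ thus has $\bar g^4=x[1,2,3,4]=\kappa(1,-1,1,-1)$. On the other hand $x[1,2,3,5]=(h,0,h,-\kappa)$ lies in $L$, and hence so does $v=(h,h,0,-\kappa)$. The sum of the four images of $v$ under $\langle\gamma\rangle$ is
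$$(v_1-v_2+v_3-v_4)(1,-1,1,-1)=\bar g^4 .$$
So $\bar g$ multiplied by $-v$ has order $4$.

By Lemma~\ref{dihedral} and Gasch\"utz's theorem, $\Gamma/m\Z^4$ splits. This group is isomorphic over $S_4$ to the subgroup $\Gamma_4/\widehat R$ of $\widehat G$, so $\widehat G$ splits.

For the last assertion, the kernel $L/m\Z^4$ of $\widehat G\to G$ has order prime to $24$, so every section of $G$ lifts.
\end{proof}

\begin{remark}\label{example}\rm
Let $L$ consist of the vectors whose four coordinates are congruent modulo $3$, and let $G=W_4/\lambda^{-1}(L)$, of order $648$. We have $\lambda((s_1s_2)^3)=-e_4$ and $\lambda((s_2s_3)^3)=e_1$, and these generate subgroups of $\Z^4/L$ that meet trivially. So $\langle s_1,s_2\rangle\cap\langle s_2,s_3\rangle=\langle s_2\rangle$ in $G$. Thus $G$ is a string C-group, and by \cite[Section 2E]{ARP} it is the group of a regular $3$-polytope, of type $\{9,9\}$.

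The product of $-e_1$ and $s_1s_2$ has cube $-(1,1,1,1)\in L$, so $G$ splits by Gasch\"utz's theorem. But $m=3$. Hence the monodromy group of the pyramid over this polytope does not split, although all its groups $G_k$ do.
\end{remark}

\subsection{On the monodromy group of cartesian products}

Here $l=3$ and $n\geq4$. We first describe $E_k=W_2[k]$, the quotient of $W_k$ seen by pairs. Note that $E_3=W_3/\Br_3$ and that $\overline G[n]$ is a quotient of $E_n$.

The group $P_2$ is the free product of the groups of order two generated by $x_1=s_0$ and $x_2=s_1s_0s_1$. In the coordinate indexed by a pair $i<j$ we rename these generators $x_i$ and $x_j$. The elements $s_1,\dots,s_{k-1}$ generate a copy of $S_k$ in $E_k$, so $E_k=F_k\rtimes S_k$, where $S_k$ acts by permuting the indices. By Lemma~\ref{fill}, $F_k$ consists of all the families $(w_{ij})$, with $w_{ij}\in\langle x_i\rangle*\langle x_j\rangle$, in which the parity $\epsilon_i$ of the number of letters $x_i$ in $w_{ij}$ does not depend on $j$. In fact $\epsilon_i$ is $d_{\{i\}}$, with values in $W_1=\Z/2$, and so is defined on all of $E_k$.

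The elements of $F_k$ with all $\epsilon_i=0$ form a lattice $T_k$. A basis is given by the elements $z_{ij}=z_{ji}^{-1}$, whose only non-trivial coordinate is $(x_ix_j)^2$. An element of $F_k$ acts on $z_{ij}$ by the sign $(-1)^{\epsilon_i+\epsilon_j}$.

The map $\chi=\epsilon_1+\epsilon_2+\epsilon_3$ is the homomorphism $W_3\to\Z/2$ that counts the letters $s_0$, and $G^0$ is the image of its kernel. So $G^0\ne G$ exactly when $\chi(R)=0$, and then $\chi$ is defined on $G$ and on $\overline G$.

Write $\overline G=E_3/\overline R$ and $L=\overline R\cap T_3$. Let $q\ge0$ be the greatest common divisor of all the coordinates of vectors of $L$. Since $L$ is invariant under $S_3$ and under changes of two signs,
\begin{equation}\label{q}
2qT_3\le L\le qT_3 .
\end{equation}

\begin{lemma}\label{classes}
If $G^0=G$, all the sections of $\overline G$ are conjugate. Otherwise, two sections are conjugate if and only if $\chi$ takes the same value on their images of $(12)$.
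\end{lemma}

\begin{proof}
Let $c=s_1s_2\in E_3$, an element of order $3$. The non-abelian cohomology set $H^1(\langle c\rangle,X)$ is trivial if $X$ is a finite $2$-group, and also if $X$ is a sum of three abelian groups permuted cyclically. Its triviality passes to extensions. As $c$ permutes $z_{12},z_{23},z_{31}$ cyclically, (\ref{q}) shows that it is trivial for $X=F_3/\overline R$, for $X=\overline R$ and for $X=\overline R\cap\ker\chi$.

By the first of these, every section is conjugate to one whose image contains $c$. By the second, the centralizer of $c$ in $F_3/\overline R$ is the image of its centralizer in $F_3$. An element of the latter is determined by $w_{12}$ and has $\epsilon_1=\epsilon_2$. It is therefore a power of
$$\omega=(x_1x_2,\ x_2x_3,\ x_3x_1).$$
So the section sends $(12)$ to some $s_1\omega^j$. Since $s_1$ inverts $\omega$, conjugation by $\omega$ changes $j$ by $2$.

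As $\chi(\omega)=1$, this proves the lemma when $G^0\ne G$. If $G^0=G$, then $\chi$ maps $\overline R$ onto $\Z/2$. By the third vanishing, $\overline R$ contains an element with $\chi=1$ that commutes with $c$. So an odd power of $\omega$ is trivial in $\overline G$, and there is a single class.
\end{proof}

\begin{proof}[Proof of Theorem B c)]
Suppose that $G^0$ splits. By Lemma~\ref{classes}, the section of $\overline G$ with image $\langle s_1,s_2\rangle$ lifts to $G$. The section of $\overline G[n]$ with image $\langle s_1,\dots,s_{n-1}\rangle$ restricts to this section on $S_3$, and to the trivial map on $S_{n-3}$. By Lemma~\ref{lift}, $G[n]$ splits.

If $G$ does not split, neither does $G[n]$. So we assume from now on that $G$ splits and $G^0$ does not. In particular $\chi(R)=0$, and every section of $G$ has $\chi=1$ on the image of $(12)$. We must show that $G[n]$ splits if and only if $n=4$ and $|N:B|$ is finite and not divisible by $32$. When $n=4$ one factor is an edge, so $\overline R=L$ and $|N:B|=8\,|T_3:L|$. In that case $\overline G[4]=E_4/L_4$, where $L_4$ consists of the vectors of $T_4$ whose restriction to each triple lies in $L$.

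Suppose that $G[n]$ has a section $f$, with restriction $\alpha$. On $R[n]$ any three of the $\epsilon_i$ have sum zero. As $n\geq4$, they all vanish there, and so are defined on $G[n]$. By (\ref{del}) and conjugacy, $\epsilon_i(f(\sigma))$ has the same value $\eta$ for all transpositions $\sigma$ and all $i$ fixed by $\sigma$. Also $\epsilon_1+\epsilon_2$ vanishes on the involution $f((12))$. Hence $\eta=\chi(\alpha((12)))=1$.

If $n\ge5$, then $\chi(\alpha((45)))=3\eta=1$. So $\alpha((123))$ and $\alpha((12)(45))$ generate a complement inside $G^0$, a contradiction. Thus $n=4$.

Let $s_1w\in E_4$, with $w\in F_4$, represent the image of $f((12))$ in $\overline G[4]$. Then $w_{12}$ is a power of $x_1x_2$, and $w_{34}$ is an odd power of $x_3x_4$. So in $(s_1w)^2\in L_4$ the coefficient of $z_{12}$ is zero and that of $z_{34}$ is odd. Hence $q$ is odd, and by (\ref{q}) the group $T_3/L$ is finite, with $2$-part $T_3/(L+2T_3)$. The image of $L$ in $T_3/2T_3$ is a non-zero invariant subspace. It is not $\langle(1,1,1)\rangle$, for then all six coefficients of $(s_1w)^2$ would have the same parity. So it has dimension at least two, and $4\nmid|T_3:L|$.

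Conversely, let $n=4$, and let $|T_3:L|$ be $e$ or $2e$ with $e$ odd. The only invariant subgroup of index $2$ in $T_3$ is the lattice $D$ of vectors with even coordinate sum. Hence $eD\le L$ and $eD_4\le L_4$, where $D_4$ is defined from $D$ as $L_4$ is from $L$.

To a tournament on $[4]$ associate the element $y\in F_4$ with $y_{ij}=x_ix_j$ for each arc $i\to j$. It has all $\epsilon_i=1$, and the reversed tournament gives $y^{-1}$. Give each triangle the cyclic orientation that agrees with an odd number of its arcs. Reversing an arc multiplies $y$ by $z_{ij}^{\pm1}$, so these four orientations determine $y$ modulo $D_4$.

Take the tournament with arcs $1\to2\to3\to1$ and $4\to1,2,3$. Its four orientations form an orientation of the boundary of a tetrahedron. This is preserved by even permutations, and reversed by odd permutations and by reversing the tournament. So in $E_4/D_4$ even permutations centralize $y$ and odd ones invert it. Sending $\sigma$ to $\sigma$ if it is even, and to $\sigma y$ if it is odd, thus defines a section of $E_4/D_4$.

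The preimage of its image in $E_4/eD_4$ is an extension of $S_4$ by the abelian group $D_4/eD_4$ of odd order, and it contains the standard copy of $A_4$. By Gasch\"utz's theorem it splits. We obtain a section of $\overline G[4]$ whose restriction has $\chi=1$ on the image of $(12)$. By Lemma~\ref{classes}, this restriction is conjugate to the image of a section of $G$, and so it lifts. By Lemma~\ref{lift}, $G[4]$ splits.
\end{proof}

\section*{Concluding remarks}

In Theorem B, splitting over $S_n$ is decided inside an extension of $S_3$ or $S_4$, whatever the number of factors. For factors of higher rank, Theorem A gives a sufficient condition and a necessary one, and we do not have an exact criterion for all the products between them. Remark~\ref{example} shows that such a criterion must involve more than the splitting of the groups $G_k$. Theorem~\ref{join} suggests asking whether, for each $k$, there is an $n_0(k)$ such that the splitting of $H[n_0(k)]$ implies that of every $H[n]$, for all quotients $H=W_k/R$ with $R\le P_k$. For the join, that theorem shows that one can take $n_0(4)=5$.

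\end{document}
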